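# Exact test of the Unruh effect with classical radiation from charges accelerated for a finite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical radiation is known to match emission and absorption in the Unruh thermal bath when the source never leaves the Rindler wedge. A charge accelerated for a finite time always leaves it. We find the exact relation for such charges. Whatever the motion inside the wedge, the radiated amplitudes obey detailed balance at the Unruh temperature up to one closed-form term, fixed by the incoming and outgoing straight lines. For azimuthal polarization, this term vanishes if the charges enter and leave parallel to the axis. One run of any duration then gives the Planck occupation number at nonzero Rindler energy from a ratio of two signals, with no model of the orbit. For a single such charge, the balance holds if and only if its transverse motion stays in the wedge. For the helical orbit of Cozzella, Landulfo, Matsas and Vanzella, we replace their divergent prefactor by the duration of the run, with explicit error bounds.

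**Introduction:** Observers with constant proper acceleration $a$ describe the Minkowski vacuum as a thermal bath at temperature [1]

$$T_{\rm U}=\hbar a/(2\pi). \tag{1}$$

Unruh and Wald showed that emission into this bath and absorption from it both appear as emission to inertial observers [2]. Higuchi, Matsas and Sudarsky used this to recover the radiation of a uniformly accelerated charge from zero-energy Rindler photons [3]. Cozzella, Landulfo, Matsas and Vanzella turned the idea into an experimental proposal [4]. They let the charge circle in the accelerated frame, and found that its transverse-momentum spectrum equals the Rindler rate at $T_{\rm U}$ times a divergent factor, which stands for the infinite duration of the motion. Bu, Ji and Shen matched emission and absorption separately to opposite photon angular momenta, also for eternal sources [5]. The most general result we know is that of Higuchi *et al.* [6]: the inertial and Rindler probabilities agree for every classical current contained in the Rindler wedge.

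This hypothesis excludes any charge that is inertial before and after the experiment, because every timelike straight line leaves the wedge. Finite durations have been studied by estimating the effect of an observation window [7], or as a step toward the infinite-time limit, with the charge switched on and off or continued inertially [8,9]. A recent finite-time proposal measures quantum fluctuations instead, and uses azimuthal polarization to reject the classical background [10].

Here we treat the complete worldline, including both horizon crossings, and take no limit. As in Ref. [4], we first obtain the prediction of Rindler observers with the bath left unspecified, then describe the laboratory measurement, and finally compute its outcome from Maxwell's equations. The calculation continues the photon rapidity by $i\pi$, the device behind the Bisognano–Wichmann theorem and modular localization [11]. For a real charge, this continuation meets the poles of the soft-photon factor. We show that their residues are the entire correction.

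We use signature $(+,-,-,-)$, Heaviside–Lorentz units and $c=k_{\rm B}=1$. A bar denotes complex conjugation, and $\kappa>0$ is the transverse wave number.

**The physical problem:** Cover the wedge $W=\{z>|t|\}$ by

$$t=\rho\sinh a\lambda,\qquad z=\rho\cosh a\lambda,$$

with polar coordinates $(r,\chi)$ for $\mathbf x_\perp$. Consider finitely many point charges $q$, and write each 4-velocity, in the order $(t,z,\mathbf x_\perp)$, as

$$u=\gamma(\cosh\eta,\sinh\eta,\mathbf v),\qquad \gamma=(1-\mathbf v^2)^{-1/2}.$$

Throughout, $\eta$ and $\mathbf v$ are absolutely continuous in time and constant outside a bounded interval. Each worldline thus consists of a compact middle segment and two straight *legs*. We call it *admissible* if the middle segment lies in $W$. No equation of motion is assumed, so fringe fields, space charge and radiation reaction are all allowed.

A leg $l$ has charge $q_l$, velocity $(\eta_l,\mathbf v_l)$ and sign $\sigma_l=+1$ (outgoing) or $-1$ (incoming). Its extension to a full line contains exactly one point of the form

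$$(d_l\sinh\eta_l,\ d_l\cosh\eta_l,\ \mathbf b_l). \tag{2}$$

This defines $d_l$ and $\mathbf b_l$. For admissible worldlines, $d_l>0$.

The normalized Rindler modes [3,4], written as one-forms, are

$$A^{(1)}=\kappa^{-1}(\partial_zh\,dt+\partial_th\,dz),\qquad A^{(2)}=-i\kappa^{-1}(\hat{\mathbf z}\times\nabla_\perp h)\cdot d\mathbf x_\perp,$$

$$h=C_\omega K_{i\omega/a}(\kappa\rho)J_m(\kappa r)e^{im\chi-i\omega\lambda},\qquad C_\omega^2=\frac{\sinh(\pi\omega/a)}{2\pi^3a}. \tag{3}$$

Here $\hbar\omega>0$ is the Rindler energy and $\hbar m$ the angular momentum. The number of spontaneously emitted photons of polarization $\epsilon$, per $d\kappa\,d\omega$, is

$$S_{\epsilon m}(\omega)=\frac{\kappa}{\hbar}\Big|\sum q\int_W\bar A^{(\epsilon)}\Big|^2, \tag{4}$$

where the integrals run along the worldlines. In a bath with occupation number $n_\omega$, the numbers of emissions and absorptions are $S(1+n_\omega)$ and $Sn_\omega$. We leave the function $n_\omega$ free.

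Label Minkowski photons by their angular momentum $\hbar m$ and their eigenvalue $\hbar\nu$ of the boost generator, with $\nu\in\mathbb R$. Let $\mathcal N_{\epsilon m}(\nu)$ be their number per $d\kappa\,d\nu$. The correspondence of Ref. [2] sends emission of $(\omega,m)$ to $(\nu,m)$ and absorption to $(-\nu,-m)$, where $\nu=\omega/a$. The Rindler observers therefore predict

$$\mathcal N_{\epsilon m}(\nu)=aS_{\epsilon m}(\omega)(1+n_\omega),\qquad \mathcal N_{\epsilon,-m}(-\nu)=aS_{\epsilon m}(\omega)\,n_\omega. \tag{5}$$

The source cancels from the ratio. The bath is Planckian at temperature $T_{\rm U}$ precisely when this ratio takes the detailed-balance form

$$\mathcal N_{\epsilon m}(\nu)=e^{2\pi\nu}\,\mathcal N_{\epsilon,-m}(-\nu). \tag{6}$$

**The inertial-laboratory experiment:** Let $\mathbf n=(\cos\varphi,\sin\varphi)$ and $\hat{\boldsymbol\varphi}=\hat{\mathbf z}\times\mathbf n$. Parametrize the photon wave vector and polarizations by

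$$k=\kappa(\cosh y,\sinh y,\mathbf n),\qquad e_1=(\sinh y,\cosh y,\mathbf 0),\qquad e_2=(0,0,\hat{\boldsymbol\varphi}).$$

The classical radiation amplitudes are

$$F_\epsilon(y,\varphi)=\sum q\int e_\epsilon\cdot dx\;e^{ik\cdot x}=\sum_mF_{\epsilon m}(y)e^{im\varphi}. \tag{7}$$

Up to known factors, $F_1$ and $F_2$ are the polar and azimuthal components of the far electric field, at frequency $\kappa\cosh y$ and polar angle $\cos\theta=\tanh y$. Phase-coherent antennas record them.

Define $f_\epsilon(\nu,\varphi)=\int dy\,e^{i\nu y}F_\epsilon(y,\varphi)$, with angular harmonics $f_{\epsilon m}(\nu)$. Dividing the radiated energy by $\hbar$ times the frequency gives $dN=|F_\epsilon|^2\kappa\,d\kappa\,dy\,d\varphi/(16\pi^3\hbar)$, and hence

$$\mathcal N_{\epsilon m}(\nu)=\frac{\kappa\,|f_{\epsilon m}(\nu)|^2}{16\pi^3\hbar}. \tag{8}$$

We shall prove four statements about these data.

*I. Balance law for real charges.* For admissible worldlines and all $\kappa,\nu,\varphi$,

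$$\boxed{\;e^{-\pi\nu/2}f_\epsilon(\nu,\varphi)+e^{\pi\nu/2}\bar f_\epsilon(-\nu,\varphi+\pi)=D_\epsilon\equiv\frac{2\pi}{\kappa}\sum_lc_{\epsilon l}\,e^{\nu(i\eta_l-\psi_l)}\;} \tag{9}$$

where $\sin\psi_l=\mathbf n\cdot\mathbf v_l$ with $|\psi_l|<\pi/2$, and

$$c_{1l}=\sigma_lq_l\,e^{-\kappa d_l\cos\psi_l-i\kappa\mathbf n\cdot\mathbf b_l},\qquad c_{2l}=-i\,\frac{\hat{\boldsymbol\varphi}\cdot\mathbf v_l}{\cos\psi_l}\,c_{1l}. \tag{10}$$

The horizon term $D_\epsilon$ is independent of the middle segments. When it vanishes, Eq. (6) holds for all $m$ and $\nu$.

*II. Exact agreement with the Unruh bath.* Suppose that $\mathbf v=0$ outside a compact subset of $W$, the longitudinal motion being arbitrary. Then both equalities in Eq. (5) hold for $\epsilon=2$ and all $m,\kappa,\omega$, with

$$n_\omega=\big(e^{\hbar\omega/T_{\rm U}}-1\big)^{-1}.$$

They also hold for $\epsilon=1$ and $m\neq0$ if the worldlines are admissible and their legs lie on the $z$ axis. The photon numbers per $d\kappa$ are finite. Any channel that radiates at all determines $n_\omega$ uniquely, except at isolated values of $\omega$.

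*III. Necessity of the hypotheses.* Take a single charge, fix $\kappa$, and require Eq. (6) for all $m$ and $\nu$.

- For an admissible worldline, it holds for $\epsilon=1$ if and only if the two legs lie on one line. It holds for $\epsilon=2$ if and only if they lie on one line or are both parallel to the $z$ axis.
- For any worldline with legs parallel to the $z$ axis, admissible or not, it holds for $\epsilon=2$ if and only if $\mathbf v=0$ outside the closure of $W$.

Thus the mode-by-mode equivalence of Ref. [6] fails, in one polarization, for every charge whose velocity changes. In the other polarization it can always be arranged: take the $t$–$z$ plane to be spanned by the initial and final 4-velocities, and translate the wedge until it contains the middle segment.

*IV. The helix of Ref. [4] at finite time.* Let one charge follow $\rho=1/a$, $r=R$, $\chi=\Omega\lambda$ for $|\lambda|\le\Delta\tau/2$, with $\Omega>0$. Join this helix to the legs by arbitrary end sections. Set $\Lambda=a\Delta\tau/2$, $\mu=m\Omega/a$ and $v_*=\sup|\mathbf v|$. Define

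$$M=\frac{2|q|}{\kappa(1-v_*)^2}\max\Big\{2+\frac{R\Omega^2}{a},\ \max_\pm\int_{{\rm end}\,\pm}e^{|\eta\mp\Lambda|}\big(2|d\eta|+|d\mathbf v|\big)\Big\},$$

where $+$ denotes the exit and $-$ the entrance. Then

$$\frac{dN_{\epsilon m}}{d\kappa}=\Delta\tau\,\Gamma_{\epsilon m}+\frac{\kappa}{8\pi^2\hbar}(\mathcal E+\mathcal R), \tag{11}$$

$$|\mathcal E|\le24M^2,\qquad |\mathcal R|\le8M^2(3+a\Delta\tau)e^{-a\Delta\tau}.$$

The edge term $\mathcal E$ depends on $\Delta\tau$ only through the shapes of the end sections in their comoving, corotating frames. The rates are $\Gamma_{\epsilon m}=\kappa a|g_{\epsilon m}|^2/(8\pi^2\hbar)$, with

$$\begin{aligned}g_{1m}&=\frac{2iq}{a}(-i)^me^{\pi\mu/2}J_m(\kappa R)K'_{i\mu}(\kappa/a),\\ g_{2m}&=-\frac{2iq}{a}(-i)^me^{\pi\mu/2}R\Omega\,J'_m(\kappa R)K_{i\mu}(\kappa/a).\end{aligned} \tag{12}$$

For each $\epsilon$, Eq. (11) holds with the same bounds after summation over any set of $m$. The sum of all $\Gamma_{\epsilon m}$ is the Rindler rate at $T_{\rm U}$ in Eq. (16) of Ref. [4], so Eq. (11) is the finite-time form of their Eq. (23). In addition,

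$$\big|F_{\epsilon m}(y)-e^{-i\mu y}g_{\epsilon m}\big|\le4Me^{-\Lambda}\cosh y\qquad(|y|\le\Lambda). \tag{13}$$

Since $|g_{\epsilon m}|^2=e^{2\pi\mu}|g_{\epsilon,-m}|^2$, a single ring of antennas at $\theta=\pi/2$ measures the Boltzmann factor, with amplitude errors bounded by Eq. (13).

Static fields can meet the condition in II. Inject electrons parallel to the axis of a solenoid, off center, and let a longitudinal electric field turn them back. The fringe field starts the gyration. Conservation of canonical angular momentum removes the azimuthal velocity again at the exit [12]. For a thin fringe, the radial velocity also vanishes after a whole number of turns. Any residual transverse velocity is accounted for by Eq. (9). A charge released from the helix travels a further distance $a^{-1}\sinh\Lambda$ before it meets the horizon, which leaves room for the fringe inside $W$.

In parallel fields, $\Omega/a=|B^z/E^z|$. The example of Ref. [4] has $\Omega/a\approx30$, so the occupation number at $\omega=\Omega$ is about $10^{-82}$. Near $T_{\rm U}$, its sensitivity to temperature comes only from the zero-energy term $m=0$.

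Keeping $E^z=1$ MV/m and lowering $B^z$ to $3.3$ mT gives $\Omega\approx a$. For $R\Omega\ll1$, one turn then requires $5.4$ MeV electrons and a length of $5.4$ m. The frequency scale is $a/2\pi\approx93$ MHz, and the ratio (6) at $\omega=\Omega$ is $e^{2\pi}\approx535$. Only the relative gains and phases of the antennas need calibration.

**Confirmation by classical electrodynamics:** We prove I and II here, and III and IV in the Supplemental Material. Define $w_\epsilon=e_\epsilon\cdot u/(k\cdot u)$, that is,

$$w_1=\frac{\sinh(y-\eta)}{\kappa[\cosh(y-\eta)-\mathbf n\cdot\mathbf v]},\qquad w_2=\frac{-\hat{\boldsymbol\varphi}\cdot\mathbf v}{\kappa[\cosh(y-\eta)-\mathbf n\cdot\mathbf v]}. \tag{14}$$

Integrate the legs in Eq. (7) with the usual adiabatic damping, and let $x_l$ be their junctions with the middle segments. This gives two standard forms of the amplitude [13], related by integration by parts:

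$$F_\epsilon=\sum q\int_{\rm mid}e_\epsilon\cdot dx\,e^{ik\cdot x}+i\sum_l\sigma_lq_lw_{\epsilon l}\,e^{ik\cdot x_l}, \tag{15}$$

$$F_\epsilon=i\sum q\int_{\rm mid}dw_\epsilon\,e^{ik\cdot x}. \tag{16}$$

We need three properties of $F_\epsilon$ in the strip $-\pi\le{\rm Im}\,y\le0$.

First, it decays. In $W$,

$$k\cdot x=\kappa\rho\sinh(a\lambda-y)-\kappa\,\mathbf n\cdot\mathbf x_\perp,$$

so $|e^{ik\cdot x}|\le1$ throughout the strip. For large $|{\rm Re}\,y|$, the derivatives of $w_\epsilon$ with respect to $\eta$ and $\mathbf v$ are $O(e^{-|{\rm Re}\,y|})$, uniformly in the strip. By Eq. (16), so is $F_\epsilon$.

Second, its two boundary values are related. The vectors $k$ and $e_\epsilon$ at $(y-i\pi,\varphi)$ are minus those at $(y,\varphi+\pi)$. Equation (15) then gives, for real $y$,

$$F_\epsilon(y-i\pi,\varphi)=-\bar F_\epsilon(y,\varphi+\pi). \tag{17}$$

Third, its singularities come only from the legs. The integral in Eq. (15) is entire in $y$. Each leg contributes at most one simple pole in the strip, where $k\cdot u_l=0$:

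$$y_l=\eta_l-i(\pi/2-\psi_l).$$

There $\sinh(y_l-\eta_l)=-i\cos\psi_l$, so the residues of $w_{1l}$ and $w_{2l}$ are $1/\kappa$ and $-i\hat{\boldsymbol\varphi}\cdot\mathbf v_l/(\kappa\cos\psi_l)$.

Because $k\cdot u_l=0$ at the pole, $k\cdot x$ is constant along the whole line. We may therefore evaluate it at the point (2) instead of at $x_l$:

$$e^{ik\cdot x_l}\big|_{y=y_l}=e^{-\kappa d_l\cos\psi_l-i\kappa\mathbf n\cdot\mathbf b_l}.$$

This step removes all dependence on the middle segment.

Now integrate $e^{i\nu y}F_\epsilon$ clockwise around the strip. The vertical sides vanish by the first property. The other two give

$$f_\epsilon(\nu,\varphi)+e^{\pi\nu}\bar f_\epsilon(-\nu,\varphi+\pi)=-2\pi i\sum_l\frac{i\,c_{\epsilon l}}{\kappa}\,e^{i\nu\eta_l+\nu(\pi/2-\psi_l)}.$$

Multiplication by $e^{-\pi\nu/2}$ yields Eq. (9). The $m$th harmonic of its left side is

$$e^{-\pi\nu/2}f_{\epsilon m}(\nu)+(-1)^me^{\pi\nu/2}\bar f_{\epsilon,-m}(-\nu),$$

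so $D_\epsilon=0$ implies Eq. (6). This proves I.

Under the first hypothesis of II, $e_2\cdot dx$, $dw_2$ and $A^{(2)}$ vanish along the worldlines outside a compact subset of $W$. Under the second, the legs contribute to $F_{1m}$ only for $m=0$, and $A^{(1)}$ vanishes on them for $m\ne0$. In both cases, $F_{\epsilon m}$ is an integral over a compact subset of $W$, is entire, and decays in the strip. From here on the mode calculation parallels that of Ref. [6].

Move the $y$ contour to ${\rm Im}\,y=-\pi/2$, where all integrals converge absolutely. The standard integral representations of $K_{i\nu}$ and $J_m$ give

$$\int\frac{d\varphi}{2\pi}\int_{\mathbb R-i\pi/2}\!dy\,e^{i\nu y-im\varphi}e^{ik\cdot x}=2(-i)^me^{\pi\nu/2}K_{i\nu}(\kappa\rho)J_m(\kappa r)e^{ia\nu\lambda-im\chi}. \tag{18}$$

For $\nu=\omega/a>0$, the right side is $2(-i)^me^{\pi\nu/2}\bar h/C_\omega$. Replacing $(\nu,m)$ by $(-\nu,-m)$ turns it into $2(-i)^me^{-\pi\nu/2}h/C_\omega$. Moreover,

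$$\begin{aligned}e_1\cdot dx\,e^{ik\cdot x}&=\frac i\kappa(dt\,\partial_z+dz\,\partial_t)e^{ik\cdot x},\\ e_2\cdot dx\,e^{ik\cdot x}&=-\frac i\kappa(\hat{\mathbf z}\times\nabla_\perp e^{ik\cdot x})\cdot d\mathbf x_\perp.\end{aligned}$$

Up to phases, these are the operators that produce $A^{(\epsilon)}$ from $h$. Equations (4) and (8) therefore give

$$\mathcal N_{\epsilon,\pm m}(\pm\nu)=aS_{\epsilon m}(a\nu)\,\frac{e^{\pm\pi\nu}}{2\sinh\pi\nu}. \tag{19}$$

This is Eq. (5) with $n_\omega=(e^{2\pi\omega/a}-1)^{-1}$.

Finally, the bound $F_\epsilon=O(e^{-|y|})$ makes the photon number per $d\kappa$ finite. It also makes $f_{\epsilon m}$ analytic for $|{\rm Im}\,\nu|<1$, so its zeros are isolated unless it vanishes identically. Away from those zeros, Eq. (5) fixes $n_\omega$. This proves II.

**Conclusions:** The correspondence between classical radiation and the Unruh bath extends to charges that accelerate for a finite time and cross both horizons. The full correction is the term $D_\epsilon$. Its origin is simple: in the opposite wedge, the retarded field minus the advanced field is the difference between the Coulomb fields of the legs. With azimuthal polarization and parallel legs the correction vanishes, and one finite run gives the Planck spectrum at $T_{\rm U}$.

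This is a test of the Unruh effect in the sense of Refs. [4,6]: Rindler observers need the bath to account for the laboratory data. It does not measure vacuum fluctuations, since the mean radiated field is independent of the quantum state [6,10]. We have assumed propagation in free space, and have not analyzed scattering by electrodes or receiver noise.

## SUPPLEMENTAL MATERIAL: Necessity, size of the horizon term, and the finite helix

**Proof of III:** On the real axis, Eq. (16) gives $F_\epsilon=O(e^{-|y|})$ for any of our worldlines. Hence $f_\epsilon$ is bounded and square integrable. If Eq. (6) holds for all $m$ and $\nu$, summation over $m$ gives $\int d\varphi\,|f_\epsilon|^2\le{\rm const}\times e^{2\pi\nu}$. Therefore

$$\int d\varphi\int d\nu\,e^{-2s\nu}|f_\epsilon|^2<\infty\qquad(0\le s<\pi).$$

For almost every $\varphi$, the integral $(2\pi)^{-1}\int d\nu\,e^{-i\nu y}f_\epsilon$ is then analytic in the open strip, bounded on ${\rm Im}\,y=-\pi/2$, and has $L^2$ boundary value $F_\epsilon$ on the real axis. By uniqueness of analytic continuation, it coincides with the meromorphic function (15). That function is thus free of poles in the strip and bounded on its midline.

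For an admissible worldline, absence of poles gives $D_\epsilon=0$. So Eq. (6) is equivalent to $D_\epsilon\equiv0$, and there are two cases.

- If the leg velocities differ, the exponents $i\eta_l-\psi_l$ differ for all but at most two values of $\varphi$. Each $c_{\epsilon l}$ must then vanish separately. This is impossible for $\epsilon=1$, and means that both $\mathbf v_l=0$ for $\epsilon=2$.
- If the velocities agree, then either $\epsilon=2$ and $\mathbf v_l=0$, or the two coefficients must cancel. Cancellation requires $d_{\rm in}=d_{\rm out}$ and $\kappa\,\mathbf n\cdot(\mathbf b_{\rm in}-\mathbf b_{\rm out})\in2\pi\mathbb Z$ for all $\varphi$. The legs then lie on one line.

These conditions are also sufficient, which proves the first part.

Now let the legs be parallel to the axis. If $\mathbf v=0$ outside the closure of $W$, the contour argument applies to $F_2$ with no poles and gives Eq. (6).

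Conversely, assume Eq. (6). Parametrize the worldline by $U=t-z$, and set

$$j(U)=-q\,\hat{\boldsymbol\varphi}\cdot\frac{d\mathbf x_\perp}{dU}\,e^{-i\kappa\mathbf n\cdot\mathbf x_\perp},\qquad \beta(U)=\frac{\kappa^2(t+z)}4,\qquad p=\frac{\kappa e^y}2.$$

The function $j$ is continuous with compact support. For almost every $\varphi$,

$$F_2(y-i\pi/2,\varphi)=\int dU\,j(U)\,e^{pU-\beta(U)/p}$$

is bounded for $p>0$. Termwise Laplace transformation gives

$$e^{-\beta/p}=1+\int_0^\infty dX\,e^{-pX}Q_\beta(X),\qquad Q_\beta(X)=\sum_{N\ge1}\frac{(-\beta)^NX^{N-1}}{N!\,(N-1)!}.$$

Hence $F_2(y-i\pi/2,\varphi)=\int dU\,e^{pU}H(U)$, where

$$H(U)=j(U)+\int_U^\infty dU'\,j(U')\,Q_{\beta(U')}(U'-U). \tag{20}$$

The function $H$ vanishes for large positive $U$ and grows subexponentially as $U\to-\infty$. The contribution of $U<0$ is therefore bounded for $p\ge1$.

It follows that $\int_0^\infty dU\,e^{pU}H$ is an entire function of exponential type, bounded on both the real and imaginary axes. The Phragmén–Lindelöf theorem in each quadrant and Liouville's theorem make it constant. Its limit as $p\to-\infty$ is zero, so $H=0$ for $U>0$.

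On $U>0$, Eq. (20) is then a homogeneous Volterra equation with bounded kernel, and Gronwall's inequality gives $j=0$. Since this holds for almost every $\varphi$, we have $\mathbf v=0$ for $t>z$. The same argument with $y\to-\infty$ and parameter $-(t+z)$ gives $\mathbf v=0$ for $t<-z$. These two regions form the complement of the closed wedge.

**Size of the horizon term:** We ask how many photons must be carried by an amplitude $\delta_\epsilon$ for $f_\epsilon-\delta_\epsilon$ to satisfy Eq. (9) with zero right side. The Cauchy–Schwarz inequality gives

$$|\delta_\epsilon(\nu,\varphi)|^2+|\delta_\epsilon(-\nu,\varphi+\pi)|^2\ge\frac{|D_\epsilon|^2}{2\cosh\pi\nu}.$$

Since $\bar D_\epsilon(-\nu,\varphi+\pi)=D_\epsilon(\nu,\varphi)$, equality is attained by $\delta_\epsilon=e^{-\pi\nu/2}D_\epsilon/(2\cosh\pi\nu)$.

Integrate over $\nu$ and $\varphi$, which counts each pair twice, and use $\int d\nu\,e^{\zeta\nu}/\cosh\pi\nu=1/\cos(\zeta/2)$ for $|{\rm Re}\,\zeta|<\pi$. The minimum is

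$$\frac{dN_{\rm H}}{d\kappa}=\frac1{32\pi^2\hbar\kappa}\int_0^{2\pi}\!d\varphi\sum_{\epsilon,l,l'}\frac{c_{\epsilon l}\,\bar c_{\epsilon l'}}{\cosh\frac12\big(\eta_l-\eta_{l'}+i\psi_l+i\psi_{l'}\big)}. \tag{21}$$

For transverse speeds bounded away from 1, this is bounded uniformly in the rapidities, so it does not grow with the duration of the run. Taking $\delta_\epsilon=f_\epsilon$ shows that Eq. (21) is also a lower bound on the spectrum of all admissible motions with the given legs.

**Proof of IV:** For real $y$, the bracket in Eq. (14) is at least $(1-v_*)\cosh(y-\eta)$. Differentiation gives, for both polarizations,

$$|dw_\epsilon|\le\frac{2\,(2|d\eta|+|d\mathbf v|)}{\kappa(1-v_*)^2}\,e^{-|\eta-y|}. \tag{22}$$

On the helix, $\eta=a\lambda$ and $|d\mathbf v/d\eta|=R\Omega^2/a$. A boost by $\eta_0$ combined with a rotation by $\Omega\eta_0/a$ preserves the helix, and maps any amplitude $F_m(y)$ to $e^{-i\mu\eta_0}F_m(y-\eta_0)$. Suppressing $\epsilon$ and $m$, Eq. (16) therefore takes the form

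$$e^{i\mu y}F(y)=\int_{-\Lambda-y}^{\Lambda-y}\!ds\,G(s)+B_+(\Lambda-y)+B_-(-\Lambda-y).$$

Here $G$ depends only on the helix. The functions $B_\pm$ are determined by the end sections, transported to $\lambda=0$ by this symmetry. By Eq. (22), $|G(s)|$ and $|B_\pm(s)|$ are at most $Me^{-|s|}$.

Let $g=\int G$, so that $|g|\le2M$. With $\Theta$ the step function, define

$$r_\pm(s)=B_\pm(s)\pm\Big[\int_{-\infty}^sG-g\,\Theta(s)\Big],\qquad |r_\pm(s)|\le2Me^{-|s|}.$$

Then

$$e^{i\mu y}F(y)=g\,\Theta(\Lambda-|y|)+r_+(\Lambda-y)+r_-(-\Lambda-y),$$

which gives Eq. (13). Squaring and integrating yields $\int dy\,|F|^2=2\Lambda|g|^2+\mathcal E+\mathcal R$, with

$$\mathcal E=\int\big(|r_+|^2+|r_-|^2\big)+2\,{\rm Re}\,\bar g\Big(\int_0^\infty r_++\int_{-\infty}^0r_-\Big),$$

$$\mathcal R=-2\,{\rm Re}\,\bar g\Big(\int_{2\Lambda}^\infty r_++\int_{-\infty}^{-2\Lambda}r_-\Big)+2\,{\rm Re}\int ds\,r_+(s)\,\bar r_-(s-2\Lambda).$$

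The two parts of $\mathcal E$ are bounded by $8M^2$ and $16M^2$. Those of $\mathcal R$ are bounded by $16M^2e^{-2\Lambda}$ and $8M^2(1+2\Lambda)e^{-2\Lambda}$. Multiplication by $\kappa/(8\pi^2\hbar)$ gives Eq. (11).

Since Eq. (22) is uniform in $\varphi$, Parseval's identity gives the same bounds for the $\ell^2$ norm over any set of harmonics. This proves the summed version.

It remains to evaluate $g$, which is the $m$th harmonic of Eq. (16) for the full helix at $y=0$. Shift $\eta$ to $\mathbb R+i\delta$, with $\delta>0$ small enough that $R\Omega\cosh(\Omega\delta/a)<\cos\delta$. No pole is crossed, and $e^{ik\cdot x}$ now decays at both ends. We may therefore integrate by parts back to the form (7), whose integrand is entire, and shift further to ${\rm Im}\,\eta=\pi/2$.

With $\alpha=\varphi-\Omega\eta/a$, we have

$$e_1\cdot dx=-a^{-1}\sinh\eta\,d\eta,\qquad e_2\cdot dx=-a^{-1}R\Omega\cos\alpha\,d\eta.$$

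Equation (12) now follows from

$$e^{-iX\cos\alpha}=\sum_m(-i)^mJ_m(X)e^{im\alpha},\qquad \int_{\mathbb R+i\pi/2}\!d\eta\,e^{iY\sinh\eta-i\mu\eta}=2e^{\pi\mu/2}K_{i\mu}(Y),$$

and their derivatives with respect to $X=\kappa R$ and $Y=\kappa/a$. This completes the proof.

## References

[1] W. G. Unruh, Phys. Rev. D **14**, 870 (1976); S. A. Fulling, Phys. Rev. D **7**, 2850 (1973); P. C. W. Davies, J. Phys. A **8**, 609 (1975).

[2] W. G. Unruh and R. M. Wald, Phys. Rev. D **29**, 1047 (1984).

[3] A. Higuchi, G. E. A. Matsas and D. Sudarsky, Phys. Rev. D **45**, R3308 (1992); **46**, 3450 (1992).

[4] G. Cozzella, A. G. S. Landulfo, G. E. A. Matsas and D. A. T. Vanzella, Phys. Rev. Lett. **118**, 161102 (2017), arXiv:1701.03446.

[5] Z. Bu, L. Ji and B. Shen, arXiv:2103.08872.

[6] A. Higuchi, G. E. A. Matsas, D. A. T. Vanzella, R. Bingham, J. P. B. Brito, L. C. B. Crispino, G. Gregori and G. Vacalis, arXiv:2502.06630.

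[7] G. Cozzella, A. G. S. Landulfo, G. E. A. Matsas and D. A. T. Vanzella, Int. J. Mod. Phys. D **27**, 1843008 (2018).

[8] G. Vacalis, A. Higuchi, R. Bingham and G. Gregori, Phys. Rev. D **109**, 024044 (2024).

[9] A. G. S. Landulfo, S. A. Fulling and G. E. A. Matsas, Phys. Rev. D **100**, 045020 (2019); F. Portales-Oliva and A. G. S. Landulfo, arXiv:2205.15183; F. Portales-Oliva, arXiv:2406.17980.

[10] D. L. Danielson, N. Engelhardt and L. A. Winslow, arXiv:2607.17744.

[11] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16**, 985 (1975); R. Brunetti, D. Guido and R. Longo, Rev. Math. Phys. **14**, 759 (2002).

[12] This is Busch's theorem. See M. Reiser, *Theory and Design of Charged Particle Beams* (Wiley, 1994).

[13] J. D. Jackson, *Classical Electrodynamics*, 3rd ed. (Wiley, 1999), Sec. 14.5. For the angular-momentum decomposition of classical and edge radiation, see O. V. Bogdanov, P. O. Kazinski and G. Yu. Lazarenko, arXiv:1712.06140 and arXiv:1803.03447.
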